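\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ttp}{\textsc{Top Trading Pools}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cred}{\mathrm{cr}}

\title{Top Trading Pools:\\ Core-Stable Data Exchange in Strongly Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the data exchange market of Bhaskara et al., in which agents trade datasets without money and each must receive, in expectation, as much utility as she contributes. We give a strongly polynomial algorithm that finds an exactly balanced and exactly core-stable exchange for all monotone utilities and all non-negative sharing rules. The best previous algorithm achieved approximate balance and required cross-monotonic shares. For complementary datasets, the deterministic version of the problem was recently shown to be PPAD-hard, so lotteries remove a real barrier. Our mechanism is asymptotically strategyproof in random markets and in thick markets, and we show that no core-stable mechanism is exactly strategyproof. We also show that the worst-case welfare cost of stability under Shapley sharing with submodular utilities is a factor of $\Theta(n)$, and that this cost vanishes when credit is assigned by endogenous prices.
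\end{abstract}

\section{Introduction}

A hospital that wants a better diagnostic model often needs data that its peers hold and may not sell. Bhaskara, Gollapudi, Im, Kollias, Munagala and Sankar~\cite{BGIKMS} proposed a barter market for such settings. A clearinghouse trains each agent's model on a random set of other agents' datasets. It divides the credit for the improvement among the contributors, for instance by the Shapley value. The exchange is \emph{balanced} if each agent's expected utility equals her expected credit.

The empty exchange is balanced, so balance alone gives no reason to take part. One also wants \emph{core stability}: no group should prefer to leave and trade on its own. For indivisible goods, Gale's top trading cycles algorithm~\cite{SS} finds a core allocation quickly for all preferences. This paper is about the corresponding question for data:

\begin{quote}
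Can a clearinghouse efficiently find an exchange that is both balanced and core stable, whatever the agents' learning tasks are?
\end{quote}

The known general existence proofs use Scarf's lemma~\cite{BGIKMS} or Brouwer's theorem~\cite{ACGM}. The obstacle to an algorithm is that credits interact. Giving an agent one more dataset changes the credit of everyone who already supplies her, which upsets balance elsewhere. Akrami and Chaudhury~\cite{AC} recently showed that these effects can be repaired approximately when datasets are substitutes. When datasets are complements, they showed that finding a deterministic balanced and stable exchange is PPAD-hard, even approximately.

We show that in the original model of~\cite{BGIKMS}, which allows lotteries, the answer is yes in full generality. Our algorithm never adds a dataset to a bundle that it has already assigned. Each new trade uses probability mass that is still free, so no credit ever has to be revised.

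\subsection{Model and Results}

There are $n$ agents with monotone utilities over sets of datasets. Our algorithm, \ttp, keeps a shrinking pool of agents. In each round, every member gets all the data in the pool with some probability. These probabilities come from a stationary distribution of a Markov chain, which makes the round balanced. An agent leaves when her probabilities add up to one. We prove the following.

\begin{enumerate}
\item \ttp{} finds an exactly balanced, exactly core-stable solution with $O(n^2)$ oracle calls and $O(n^4)$ arithmetic operations (Section~\ref{sec:alg}). It needs neither submodularity nor cross-monotonicity. Every realization of the lottery is stable, even against coalitions that may ignore balance. This is our main result.
\item No core-stable mechanism is strategyproof. Under \ttp, however, the gain from hiding data or tasks tends to zero in random markets and in thick markets (Section~\ref{sec:sp}). The study of these two regimes was proposed in~\cite{BGIKMS}.
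\item For submodular utilities and Shapley sharing, every core-stable solution can be a factor $\Omega(n)$ from the optimal welfare, and \ttp{} is always within a factor $n$ (Section~\ref{sec:gap}). The previous lower bound was $2-\epsilon$, and \cite{BGIKMS} asked whether a constant is achievable.
\item If credit is assigned according to market prices, then for submodular utilities stability and optimal welfare can be achieved together in polynomial time (Section~\ref{sec:prices}).
\end{enumerate}

Formal statements follow the model in Section~\ref{sec:model}.

\subsection{Related Work}

\paragraph{Stable Data Exchange.}
Bhaskara et al.~\cite{BGIKMS} proved that an $\epsilon$-approximate core exists and gave an efficient algorithm for coalitions of size two. They left computation open in general. Akrami, Chaudhury, Garg and Murhekar~\cite{ACGM} studied deterministic exchange of fractions of datasets. They proved exact existence under a stronger notion of stability, and placed the approximate cross-monotonic problem in CLS. The ordering that certifies stability in Definition~\ref{def:core} is their acyclicity condition. The closest work to ours is~\cite{AC}, which we compare with in Section~\ref{sec:compare}. Song et al.~\cite{SKSC} proved PPAD-hardness for a different model with sharing costs. Hakim, Papadimitriou and Yannakakis~\cite{HPY} studied data collection when each pair trades equal quantities.

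\paragraph{Trading Algorithms.}
Replacing the cycles of Gale's algorithm by linear balance equations is a known idea for rival goods; see Yu and Zhang~\cite{YZ} and Leshno and Lo~\cite{LL}. For data, an example in~\cite{BGIKMS} observes that the balance equations describe a Markov chain if each agent receives either all data or none. That example is the first round of our algorithm. What we add is that repeating it on nested pools, with the unused probability, ends in the core.

\paragraph{Large Markets and Flows.}
Our proof for random markets follows the route from no-envy to incentives of Azevedo and Budish~\cite{AB}. Our rounding argument is that of Beck and Fiala~\cite{BF}. The result on prices is an application of polymatroidal network flows~\cite{Has,LM}.

\section{The Exchange Model and Our Results}
\label{sec:model}

\subsection{Utilities and Shares}

We use the model of~\cite{BGIKMS}, without assuming submodularity. Let $X$ be the set of $n$ agents. Agent $i$ has a monotone utility $u_i(S)\in[0,1]$ for the datasets of $S\subseteq X\setminus\{i\}$, with $u_i(\emptyset)=0$. A sharing rule gives each $j\in S$ a share $h_{ij}(S)$, where
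\[
h_{ij}(S)\ge 0 \qquad\text{and}\qquad \sum_{j\in S}h_{ij}(S)=u_i(S).
\]
We put $h_{ij}(S)=0$ for $j\notin S$. If $i\in R$, then $u_i(R)$ and $h_{ij}(R)$ stand for $u_i(R\setminus\{i\})$ and $h_{ij}(R\setminus\{i\})$.

The \emph{Shapley} share of $j$ is her expected marginal contribution in a uniformly random order of $S$. It is non-negative for every monotone utility, as are proportional shares. A rule is \emph{cross-monotonic} if $h_{ij}(S)\le h_{ij}(T)$ whenever $j\in T\subseteq S$. The Shapley value has this property when utilities are submodular. As in~\cite{BGIKMS}, one oracle call on $(i,S)$ returns $u_i(S)$ and all the shares $h_{ij}(S)$.

\subsection{Balance and Core Stability}

A \emph{solution} $x$ gives each agent $i$ a probability distribution $(x_{iS})_S$ over subsets of $X\setminus\{i\}$, the empty set included. Her utility and her credit are
\[
U_i(x)=\sum_S x_{iS}\,u_i(S),\qquad \cred_i(x)=\sum_{j}\sum_S x_{jS}\,h_{ji}(S).
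\]
The solution is \emph{feasible} if $U_i(x)=\cred_i(x)$ for all $i$. Its welfare is $W(x)=\sum_iU_i(x)$.

\begin{define}
\label{def:core}
A solution $x$ is
\begin{itemize}
\item \emph{core stable}~\cite{BGIKMS} if it is feasible, and no non-empty $T\subseteq X$ has a feasible solution of its own that gives every $i\in T$ more than $U_i(x)$;
\item \emph{strongly stable}~\cite{ACGM} if every non-empty $T\subseteq X$ contains an $i$ with $U_i(x)\ge u_i(T)$;
\item \emph{ordered} if the agents can be listed so that each one receives, with probability one, the data of all later agents.
\end{itemize}
\end{define}

In an ordered solution, the earliest member of any coalition always receives the data of all its other members. So the solution, and each of its realizations, is strongly stable. A coalition $T$ can give its member $i$ at most $u_i(T)$. So a feasible, strongly stable solution is core stable.

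\begin{theorem}[Proved in Section~\ref{sec:alg}]
\label{thm:main}
For all monotone utilities and all non-negative shares, \ttp{} outputs a feasible ordered solution. In particular, the output is exactly balanced and exactly core stable. The algorithm makes at most $n(n+1)/2$ oracle calls and performs $O(n^4)$ arithmetic operations on numbers of polynomial bit length.
\end{theorem}

One can do without exact Shapley values, or without randomization, at a small cost in balance and none in stability.

\begin{corollary}[Proved in Section~\ref{sec:round}]
\label{cor:round}
The following hold for all monotone utilities.
\begin{enumerate}
\item[(a)] Under Shapley sharing, $\mathrm{poly}(n,1/\epsilon,\log(1/\delta))$ time and evaluations of the $u_i$ suffice to find an ordered solution that, with probability $1-\delta$, has $|U_i-\cred_i|\le\epsilon$ for all $i$.
\item[(b)] Given $H$ instances on the same agents, one per epoch, one can find in polynomial time a deterministic ordered solution for each epoch such that every agent's total utility and total credit differ by at most $4$, for all $n$ and $H$.
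\end{enumerate}
\end{corollary}

\subsection{Strategyproofness}

Following~\cite{BGIKMS}, an agent $a$ may hide tasks or data. This produces a new instance $(\tilde u,\tilde h)$ in which
\begin{itemize}
\item $\tilde u_j\le u_j$ for all $j$, and $\tilde h_{jk}\le h_{jk}$ whenever $a\in\{j,k\}$; and
\item for $j\ne a$, the utilities and shares of $j$ are unchanged on sets that omit $a$.
\end{itemize}
Her payoff is then measured by $\tilde u_a$, since she gets no model for a hidden task. A mechanism is \emph{strategyproof} if no such misreport increases her payoff.

\begin{theorem}[Proved in Section~\ref{sec:sp}, where the market models are defined]
\label{thm:sp}
\leavevmode
\begin{enumerate}
\item[(a)] With five agents, monotone utilities and Shapley sharing, no mechanism that always outputs a core-stable solution is strategyproof.
\item[(b)] Consider a random market with Shapley sharing and a finite type set $\Theta$, where every type has probability at least $q$. Under \ttp, the expected gain from hiding is at most $2^{|\Theta|}/\sqrt{qn}$. With diminishing returns it is at most $5/\sqrt{qn}$.
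\item[(c)] In every $L$-thick market, the gain from a regular misreport under \ttp{} is $O(n^{-c})$. Here $c>0$ and the implied constant depend only on $L$.
\end{enumerate}
\end{theorem}

Part (b) puts no smoothness condition on the utilities. Part (c) does, but it allows all agents to be different and needs no prior.

\subsection{Social Welfare}

\begin{theorem}[Proved in Section~\ref{sec:gap}]
\label{thm:gap}
For cross-monotonic shares, \ttp{} achieves at least $1/n$ of the optimal welfare. For every $n\ge4$, there is an instance with weighted coverage utilities and Shapley sharing in which every core-stable solution achieves less than $10/n$ of the optimal welfare.
\end{theorem}

This loss comes from fixing the sharing rule in advance. In Section~\ref{sec:prices} we define a \emph{price equilibrium}, in which datasets are credited with their marginal contributions in order of price.

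\begin{theorem}[Proved in Section~\ref{sec:prices}]
\label{thm:prices}
For monotone submodular utilities, a price equilibrium exists and can be found in polynomial time. Every price equilibrium is ordered, and its welfare is at least the optimal welfare under any cross-monotonic sharing rule.
\end{theorem}

\subsection{Comparison to Deterministic Exchange}
\label{sec:compare}

In~\cite{ACGM,AC}, each agent receives a fixed fraction of each dataset. Fractions can be read as probabilities of independent transfers, so the positive results there carry over to lotteries. The best of these~\cite{AC} gives exact stability and $\epsilon$-balance in time polynomial in $n$, $1/\epsilon$ and a Lipschitz constant. Like ours, that algorithm retires agents one after another. It then adjusts the fractions to restore their credits, which is where it needs cross-monotonicity. Theorem~\ref{thm:main} removes both this assumption and the error.

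The PPAD-hardness in~\cite{AC} concerns a single deterministic exchange, with supermodular utilities and Shapley shares. Our algorithm runs on the same instances, using only the fractions $0$ and $1$. (There an agent may also be credited for her own data. This only adds self-loops in Lemma~\ref{lem:rates}.) It returns a lottery whose every outcome is core stable in their sense, and which is exactly balanced in expectation. Thus the hardness disappears once balance is required in expectation, as in~\cite{BGIKMS}. By Corollary~\ref{cor:round}(b), it also disappears if $\epsilon$-balance is required on average over $\lceil4/\epsilon\rceil$ epochs.

\section{Computing the Core: Proof of Theorem~\ref{thm:main}}
\label{sec:alg}

\subsection{The Top Trading Pools Algorithm}

We first show that every group can share all its data at balanced rates.

\begin{lemma}
\label{lem:rates}
For every non-empty $R\subseteq X$ there is a non-zero vector $\pi\in\mathbb{R}^R_{\ge0}$ such that
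\begin{equation}
\label{eq:rates}
\pi_i\,u_i(R)=\sum_{j\in R}\pi_j\,h_{ji}(R)\qquad\text{for all } i\in R.
\end{equation}
It can be found with $|R|$ oracle calls and $O(n^3)$ arithmetic operations, by a rule that does not depend on the agents' names.
\end{lemma}

\begin{proof}
Define a Markov chain on $R$. If $u_i(R)>0$, it moves from $i$ to $j$ with probability $h_{ij}(R)/u_i(R)$. If $u_i(R)=0$, it stays at $i$; in this case every $h_{ij}(R)$ is zero. Each recurrent class has a unique stationary distribution. Let $g$ be the sum of these distributions. Set $\pi_i=g_i/u_i(R)$ if $u_i(R)>0$, and $\pi_i=g_i=1$ otherwise.

If $u_i(R)>0$, then \eqref{eq:rates} is the stationarity equation of $g$ at $i$. If $u_i(R)=0$, then $\{i\}$ is a recurrent class. Every $j\ne i$ with $\pi_j>0$ lies in another recurrent class, so $h_{ji}(R)=0$. Both sides of \eqref{eq:rates} are therefore zero. The classes are found by graph search, and $g$ by Gaussian elimination.
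\end{proof}

Algorithm~\ref{alg:ttp} lets the pool trade at these rates until some member has no probability left.

\begin{algorithm}[htbp]
\caption{\ttp}
\label{alg:ttp}
\begin{algorithmic}[1]
\STATE Set $R\gets X$, $x\gets0$, and $b_i\gets1$ for all $i$.
\WHILE{$R\ne\emptyset$}
\STATE Compute the rates $\pi$ of Lemma~\ref{lem:rates} for the pool $R$.
\STATE $t\gets\min\{b_i/\pi_i : i\in R,\ \pi_i>0\}$.
\STATE For each $i\in R$, set $x_{i,R\setminus\{i\}}\gets t\pi_i$ and $b_i\gets b_i-t\pi_i$.
\STATE Remove from $R$ every $i$ with $b_i=0$.
\ENDWHILE
\STATE Return $x$.
\end{algorithmic}
\end{algorithm}

\begin{example}
Agent $0$ values the data of agent $1$ or of agent $2$ at $1/4$, and both together at $1$. Agents $1$ and $2$ value only the data of agent $0$, at $1/4$ and $1$ respectively. With Shapley sharing, the first round assigns probabilities $(1/2,1,1/4)$, and agent $1$ leaves. In the second round agents $0$ and $2$ get each other's data with probabilities $1/2$ and $1/8$, and agent $0$ leaves. The final utilities and credits are both $(5/8,1/4,3/8)$.
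\end{example}

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every agent in the pool has $b_i>0$ at the start of a round. The choice of $t$ keeps all $b_i\ge0$ and makes at least one of them zero. So the pools form a chain $X=R_1\supsetneq R_2\supsetneq\dots\supsetneq R_k$ with $k\le n$. Each agent's probabilities sum to one. Write $\pi^r$ and $t_r$ for the values in round $r$, with $\pi^r_i=0$ for $i\notin R_r$.

\emph{Balance.} An agent outside $R_r$ gets neither utility nor credit in round $r$. For an agent in $R_r$, the utility and the credit from that round are the two sides of \eqref{eq:rates} multiplied by $t_r$. Summing over rounds gives $U_i(x)=\cred_i(x)$.

\emph{Stability.} List the agents in the order in which they leave, breaking ties arbitrarily. Suppose $i$ leaves in round $r$. All later agents belong to $R_r$. Every set that $i$ can receive is $R_s\setminus\{i\}$ for some $s\le r$, and so contains $R_r\setminus\{i\}$. Hence $x$ is ordered.

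\emph{Running time.} There are $\sum_r|R_r|\le n(n+1)/2$ oracle calls and $O(n^4)$ operations. The vector $\pi^r$ depends only on the oracle's answers for $R_r$, and Gaussian elimination computes it with numbers of polynomial bit length~\cite{GLS}. Choose an agent $i_r$ who leaves in round $r$. Then
\[
\sum_{s\le r}\pi^s_{i_r}\,t_s=1\qquad(r=1,\dots,k)
\]
is a triangular system with positive diagonal. By Cramer's rule, the $t_r$ have polynomial bit length. Hence so do all the values of $b_i$ and $x_{iS}$.
\end{proof}

\subsection{Sampling and Rounding}
\label{sec:round}

\begin{proof}[Proof of Corollary~\ref{cor:round}]
(a) In each round, estimate the shares of each $i\in R$ by averaging marginal contributions over $O(n^2\epsilon^{-2}\log(n/\delta))$ fresh random orders. The estimates are non-negative and sum to $u_i(R)$. So the output is ordered, and it is balanced for the estimated shares. By Hoeffding's inequality, with probability $1-\delta$ all of the at most $n^3$ estimates are within $\epsilon/n$ of the truth. Each credit is then off by at most $\sum_{j,S}x_{jS}\,\epsilon/n=\epsilon$.

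(b) Run the algorithm in each epoch and regard its positive probabilities as variables in $[0,1]$. For each epoch and agent, a \emph{group} of variables sums to one. For each agent, a \emph{row} records her total utility minus her total credit, which is initially zero. The coefficients of a variable $x_{iS}$ in the rows have absolute sum at most $2u_i(S)\le2$.

Suppose $F>0$ variables are fractional. A group with a fractional variable has at least two, so there are at most $F/2$ such groups. Call a row \emph{heavy} if its coefficients on fractional variables have absolute sum more than $4$. There are fewer than $F/2$ heavy rows. So some non-zero change of the fractional variables preserves all groups and all heavy rows. Move in this direction until one more variable reaches $0$ or $1$, and repeat.

A row stays zero while it is heavy, and changes by at most $4$ in total afterwards. At the end each agent gets one set from her original support in each epoch, so every epoch is ordered.
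\end{proof}

\section{Incentives: Proof of Theorem~\ref{thm:sp}}
\label{sec:sp}

\subsection{Exact Strategyproofness Is Impossible}

\begin{proof}[Proof of Theorem~\ref{thm:sp}(a)]
Take agents $0,\dots,4$ with
\[
u_1(S)=u_2(S)=\one[0\in S],\qquad u_3(S)=\one[1\in S],\qquad u_4(S)=\one[2\in S].
\]
Let $u_0(S)=1$ if $S$ contains $\{1,2,3\}$ or $\{1,2,4\}$, and $u_0(S)=0$ otherwise. Every feasible solution has $U_1+U_2=\cred_0=U_0\le1$. By symmetry, assume the mechanism gives $U_1\le1/2$.

Let agent $1$ hide the part of her data that makes agent $4$'s data useful, so that $\tilde u_0(S)=\one[\{1,2,3\}\subseteq S]$. Her share stays $1/3$ on $\{1,2,3\}$, drops to $0$ on $\{1,2,4\}$, and drops from $5/12$ to $1/3$ on $\{1,2,3,4\}$. It is zero on all other sets. So this misreport is allowed.

In the reported instance, let $z$ be the probability that agent $0$ receives a superset of $\{1,2,3\}$. Balance forces $(U_0,\dots,U_4)=z\cdot(1,\frac23,\frac13,\frac13,0)$. The coalition $\{0,1,2,3\}$ can reach $z=1$ on its own, so core stability forces $z=1$. Agent $1$ now gets $2/3>1/2$.
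\end{proof}

Both positive results rest on the following formula. It shows that an agent who cannot affect the rest of the market never gains by lowering her credits or her values. Write $y_+=\max\{y,0\}$.

\begin{lemma}
\label{lem:threshold}
Consider the rounds $r$ in which agent $i$ is in the pool. Let $w_r=u_i(R_r)$, and let $G_r$ be her credit in round $r$. For every $\lambda\ge0$,
\[
U_i\le\lambda+\sum_r G_r\,(1-\lambda/w_r)_+,
\]
where terms with $w_r=0$ are read as zero. Equality holds if $\lambda$ is the value of $w_r$ in her last round.
\end{lemma}

\begin{proof}
Let $x_r$ be her probability in round $r$. Then $\sum_rx_r=1$, and $G_r=x_rw_r$ by \eqref{eq:rates}. Average the inequality $w_r\le\lambda+(w_r-\lambda)_+$ with weights $x_r$. It is tight when $w_r\ge\lambda$, and $w_r$ is non-increasing in $r$.
\end{proof}

\subsection{Random Markets}

\paragraph{Model.}
A \emph{type} $\theta\in\Theta$ describes an agent's data and tasks. Her utility for $S$ is $v_\theta(m)$, where $m\in\mathbb{Z}_{\ge0}^\Theta$ counts the types in $S$. Each $v_\theta$ is an arbitrary monotone function into $[0,1]$ with $v_\theta(0)=0$, and may depend on $n$. There are \emph{diminishing returns} if each $v_\theta$ is concave in each coordinate. By hiding, an agent of type $\theta$ can report a type $\theta'\ne\theta$ only if
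\begin{equation}
\label{eq:hide}
v_{\theta'}\le v_\theta\qquad\text{and}\qquad v_\sigma(m+e_{\theta'})\le v_\sigma(m+e_\theta)\quad\text{for all }\sigma,m.
\end{equation}
Here $e_\theta$ is a unit vector. The other $n-1$ reports are independent draws from a distribution $\mu$ with all $\mu_\sigma\ge q$. Fix such a pair $\theta,\theta'$.

By the symmetry in Lemma~\ref{lem:rates}, agents of the same type have equal rates and leave together. Let $F(\sigma,m)$ be the utility of type $\sigma$ when the type counts in the market are $m$. For $B\subseteq\Theta$, let $\phi_B(m)$ be the value of $v_\theta$ at $m$ with the coordinates outside $B$ set to zero. For $m_\theta,m_{\theta'}\ge1$, define
\[
\Delta(m)=\max_{B\supseteq\{\theta,\theta'\}}\big(\phi_B(m-e_{\theta'})-\phi_B(m-e_\theta)\big).
\]
Every term in this maximum is non-negative by \eqref{eq:hide}.

\begin{lemma}
\label{lem:envy}
If $m_\theta,m_{\theta'}\ge1$, then $F(\theta',m)\le F(\theta,m)+\Delta(m)+1/m_{\theta'}$.
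\end{lemma}

\begin{proof}
Let $i$ and $i'$ have types $\theta$ and $\theta'$. Use the notation of Lemma~\ref{lem:threshold}, with primes for $i'$. Let $\lambda$ be the value of $i$ in her last round, and write $\Delta=\Delta(m)$.

Suppose both agents are in $R_r$. Every other $k\in R_r$ has $h_{ki'}(R_r)\le h_{ki}(R_r)$. Indeed, by \eqref{eq:hide}, the marginal contribution of $i'$ in any order is at most that of $i$ in the order with the two swapped. Also $h_{ii'}(R_r)\le w_r/m_{\theta'}$, because all agents of type $\theta'$ are present and have equal shares. Therefore
\[
G'_r\le(1+1/m_{\theta'})\,G_r .
\]
If $B$ is the set of types in $R_r$, then $w'_r\le\phi_B(m-e_{\theta'})\le w_r+\Delta$. In the rounds after $i$ has left, $w'_r\le\lambda$ by \eqref{eq:hide} and monotonicity.

Apply Lemma~\ref{lem:threshold} to $i'$ with threshold $\lambda+\Delta$. A round contributes only if both agents are present and $w_r>\lambda$. In such a round,
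$\frac{\lambda+\Delta}{w'_r}\ge\frac{\lambda+\Delta}{w_r+\Delta}\ge\frac{\lambda}{w_r}$.
Using the equality case for $i$, we get
\[
U_{i'}\le\lambda+\Delta+(1+1/m_{\theta'})(U_i-\lambda)\le U_i+\Delta+1/m_{\theta'}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sp}(b)]
Let $\eta=1/\sqrt{qn}$. We may assume $\eta\le1$. Let $N$ and $M$ be the type counts of $n-1$ and of $n$ draws from $\mu$. For each type $\sigma$,
\[
\Pr[N+e_\sigma=m]=\frac{m_\sigma}{n\mu_\sigma}\Pr[M=m].
\]
So the total variation distance between $N+e_\sigma$ and $M$ is $\frac12\E\,|M_\sigma/(n\mu_\sigma)-1|\le\eta/2$. We also have
$\E\big[\one[M_\sigma\ge1]/M_\sigma\big]\le\E[2/(M_\sigma+1)]\le2\eta^2$.

Set $F(\theta,m)=1$ if $m_\theta=0$, and $F(\theta',m)=0$ if $m_{\theta'}=0$. Let $\mathcal E$ be the event that $M_\theta,M_{\theta'}\ge1$. Outside $\mathcal E$ we have $F(\theta',M)\le F(\theta,M)$. By Lemma~\ref{lem:envy}, the gain from hiding is
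\[
\E F(\theta',N+e_{\theta'})-\E F(\theta,N+e_\theta)\le\eta+\E[F(\theta',M)-F(\theta,M)]\le3\eta+\E[\one_{\mathcal E}\,\Delta(M)].
\]

With diminishing returns, each term of $\Delta(m)$ is at most $\phi_B(m)-\phi_B(m-e_\theta)\le1/m_\theta$. The gain is then at most $5\eta$.

In general, fix $B$. Read $\phi_B(M-e_{\theta'})$ as $1$ if $M_{\theta'}=0$, and $\phi_B(M-e_\theta)$ as $0$ if $M_\theta=0$. Their difference is then always non-negative. Each has expectation within $\eta/2$ of $\E\phi_B(N)$. Summing over $B$ gives $\E[\one_{\mathcal E}\Delta(M)]\le2^{|\Theta|-2}\eta$. Finally, $3+2^{|\Theta|-2}\le2^{|\Theta|}$ since $|\Theta|\ge2$.
\end{proof}

\subsection{Thick Markets}

\paragraph{Model.}
For $L\ge1$, a market is \emph{$L$-thick} if for all $i$, all $S\subseteq X\setminus\{i\}$, all $j\in S$ and all $k\ne j$,
\[
\frac1{Ln}\le h_{ij}(S)\le\frac Ln\qquad\text{and}\qquad|h_{ij}(S)-h_{ij}(S\setminus\{k\})|\le\frac L{n^2}.
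\]
Under Shapley sharing, this holds if every marginal contribution lies in $[\frac1{Ln},\frac Ln]$ and changes by at most $L/n^2$ when one other dataset is added. Both substitutes and complements are allowed.

A misreport by $a$ is \emph{regular} if her reported data also interacts weakly with other data:
\[
|\tilde h_{ij}(S)-h_{ij}(S\setminus\{a\})|\le L/n^2\qquad\text{for all } S \text{ and all } i,j\ne a.
\]
The truthful report is regular. So is any misreport for which $\tilde h_{ij}(S)$ lies between $h_{ij}(S)$ and $h_{ij}(S\setminus\{a\})$.

We fix a regular misreport by $a$ and show that it barely affects the other agents until few of them remain. Constants below depend only on $L$. We assume $n\ge2L^2$, so that reported shares between agents other than $a$ lie in $[\frac1{2Ln},\frac{2L}n]$.

\paragraph{Continuous time.}
Consider either run, truthful or not. For a round with pool $R$, let $P=R\setminus\{a\}$. If $\pi$ vanishes on $P$, then nobody gets utility in the round and only $a$ leaves; we let it take no time. Otherwise, scale $\pi$ so that $\sum_{j\in P}\pi_j=|P|$, which does not change the outcome. The round then lasts $t$ units of time.

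Let $\xi_j$ be the rate at which $j\in P$ earns credit from $a$, that is, $\pi_a$ times her share in $a$'s utility. It is zero once $a$ has left. Every share that involves $a$ is at most $L/n$. Since $a$ is balanced and has total probability one,
\begin{equation}
\label{eq:xi}
\sum_{j\in P}\xi_j\le L|P|/n\qquad\text{and}\qquad\int\xi_j\,ds\le L/n .
\end{equation}
If $|P|\ge2$, each $j\in P$ values the pool at between $\frac{|P|}{4Ln}$ and $\frac{2L|P|}{n}$. Her credit rate is between $\frac{|P|-\pi_j}{2Ln}$ and $\frac{3L|P|}n$. So \eqref{eq:rates} gives
\begin{equation}
\label{eq:theta}
\frac1{5L^2}\le\pi_j\le12L^2\qquad(j\in P).
\end{equation}
This also holds if $|P|=1$. In particular, each run ends by time $O(1)$.

We now mark the run with the misreport by primes. At a given time, let $Q=P\cap P'$, $N=|P\cup P'|$ and $d=N-|Q|$.

\begin{lemma}
\label{lem:perturb}
At any time, every $j\in Q$ has $|\pi_j-\pi'_j|=O\big((d+1+n\xi_j+n\xi'_j)/N\big)$.
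\end{lemma}

\begin{proof}
If $d+1\ge N/4$, this follows from \eqref{eq:theta}. Otherwise $|Q|\ge\max\{3N/4,4\}$, and $u_j(Q)=\Theta(N/n)$ for $j\in Q$.

In either run, expand the left side of \eqref{eq:rates} into shares, and replace all shares by the true shares for the pool $Q$. This changes $O(N)$ terms by $O((d+1)/n^2)$ each. It also deletes $\xi_j$, and $O(d+1)$ further terms of size $O(1/n)$. Subtract the equations of the two runs. The row vector $z$ with $z_j=(\pi_j-\pi'_j)\,u_j(Q)$ then satisfies
\[
z=zA+\rho,\qquad|\rho_j|\le O((d+1)/n)+\xi_j+\xi'_j,
\]
where $A_{jk}=h_{jk}(Q)/u_j(Q)$. By \eqref{eq:xi}, $\|\rho\|_1=O((d+1)N/n)$.

The matrix $A$ is stochastic, with zero diagonal and all other entries $\Theta(1/N)$. Any two of its rows have $\Omega(1)$ mass in common. So it contracts zero-sum vectors in $\ell_1$ by a factor $1-\Omega(1)$. Write $z=\alpha\nu+y$, where $\nu$ is the stationary distribution of $A$ and $y$ sums to zero. Then $y=yA+\rho$, so $\|y\|_1=O(\|\rho\|_1)$.

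The scaling of the rates and \eqref{eq:theta} give $\big|\sum_{j\in Q}z_j/u_j(Q)\big|=O(d)$. Hence $|\alpha|=O(dN/n+\|y\|_1)$, and so $\|z\|_1=O((d+1)N/n)$. Finally, $|z_j|\le O(\|z\|_1/N)+|\rho_j|$. Dividing by $u_j(Q)$ proves the lemma.
\end{proof}

Define the accumulated discrepancy $D(s)=\max_{j\ne a}\int_0^s\one[j\in Q]\,|\pi_j-\pi'_j|$.

\begin{lemma}
\label{lem:gronwall}
There are a constant $c\in(0,1/2]$ and a time $s^*$ such that $D(s^*)\le n^{-1/2}$, $\int_0^{s^*}d=O(n^{1/2})$, and $N\le2n^{1-c}$ after $s^*$.
\end{lemma}

\begin{proof}
Let $\tau_j$ be the time at which $j$ leaves $Q$. She has then used all her probability in one run, and has at most $D(\tau_j)$ left in the other. By \eqref{eq:theta}, she spends time $O(D(\tau_j))$ in exactly one of the two pools.

Let $N_\ell=n/2^\ell$, and let $s_\ell$ be the first time with $N\le N_\ell$. Let $J$ be the set $P\cup P'$ at that time. During $[s_\ell,s_{\ell+1})$ we have $N>N_\ell/2$. Integrate Lemma~\ref{lem:perturb} and use \eqref{eq:xi}. For a constant $C\ge1$ and all $s\le s_{\ell+1}$, we obtain
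\[
D(s)\le D(s_\ell)+\frac C{N_\ell}+\frac C{N_\ell}\sum_{j\in J:\ \tau_j<s}D(\tau_j).
\]
Apply this at the times $\tau_j<s_{\ell+1}$ in increasing order, and then at $s_{\ell+1}$. Since $|J|\le N_\ell$,
\[
D(s_{\ell+1})\le\Big(D(s_\ell)+\frac C{N_\ell}\Big)\Big(1+\frac C{N_\ell}\Big)^{|J|}\le e^C\Big(D(s_\ell)+\frac{C2^\ell}n\Big).
\]
As $s_0=0$, induction gives $D(s_\ell)\le K^\ell/n$ with $K=e^C(1+C)\ge2$. Take $\ell=\lfloor\log_K\sqrt n\rfloor$, $s^*=s_\ell$ and $c=1/(2\log_2K)$. By the first paragraph, $\int_0^{s^*}d=O(nD(s^*))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sp}(c)]
At all times, whether or not $a$ has left, define
\[
\gamma=\sum_{k\in P}\pi_k\,h_{ka}(P\cup\{a\}),\qquad w=u_a(P).
\]
Define $\gamma',w'$ in the same way from $P',\pi'$, still using the \emph{true} $h$ and $u$. Let $\lambda$ be the value of $a$ in her last truthful round, and put $\Phi(\gamma,w)=\gamma(1-\lambda/w)_+$, with $\Phi(0,0)=0$.

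After $a$ leaves the truthful run, $w\le\lambda$. So Lemma~\ref{lem:threshold} gives $U_a=\lambda+\int\Phi(\gamma,w)$. In the other run, her credit rate is at most $\gamma'$ and her reported value is at most $w'$. So her payoff there is at most $\lambda+\int\Phi(\gamma',w')$.

Thickness gives $\gamma\le L^2w$ and $\gamma'\le L^2w'$. For $w,w'>0$, the factors $(1-\lambda/w)_+$ and $(1-\lambda/w')_+$ differ by at most $|w-w'|/\max\{w,w'\}$. Therefore
\[
|\Phi(\gamma,w)-\Phi(\gamma',w')|\le|\gamma-\gamma'|+L^2|w-w'|\le\frac Ln\sum_{j\in Q}|\pi_j-\pi'_j|+O(d/n),
\]
and this also holds when a pool is empty. By Lemma~\ref{lem:gronwall}, the right side integrates to $O(n^{-1/2})$ over $[0,s^*]$. After $s^*$ we have $\gamma'=O(n^{-c})$, and only $O(1)$ time remains. So the gain is $O(n^{-c})$.
\end{proof}

\section{Welfare in the Core}

We will use one property of cross-monotonic shares. For any solution $y$, let $f_{ij}=\sum_Sy_{iS}h_{ij}(S)$. Then for every $A\subseteq X\setminus\{i\}$,
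\begin{equation}
\label{eq:poly}
\sum_{j\in A}f_{ij}\le\sum_Sy_{iS}\sum_{j\in S\cap A}h_{ij}(S\cap A)\le u_i(A).
\end{equation}

\subsection{A Tight Linear Gap: Proof of Theorem~\ref{thm:gap}}
\label{sec:gap}

\begin{proof}
\emph{Upper bound.} Let $x$ be the output of \ttp, and let $A_i$ be the set of agents after $i$ in its order. Let $y$ be any feasible solution. Its vector $f$ is a circulation, so it decomposes into simple cycles $Z$ with weights $\omega_Z$. In each cycle, the earliest agent $i$ receives from a member of $A_i$. By \eqref{eq:poly},
\[
W(y)=\sum_Z|Z|\,\omega_Z\le n\sum_i\sum_{j\in A_i}f_{ij}\le n\sum_iu_i(A_i)\le n\,W(x).
\]

\emph{Lower bound.} Let $n=2k+2$; for odd $n$, add an isolated agent. There is a hub $0$, a set $K$ of $k$ specialists, and a chain $c_1,\dots,c_{k+1}$. Write $c_0=0$ and $c=c_{k+1}$. The utilities, which can be halved to lie in $[0,1]$, are
\begin{gather*}
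u_{c_t}(S)=\one[c_{t-1}\in S]\quad(1\le t\le k+1),\qquad u_s(S)=2\cdot\one[0\in S]\quad(s\in K),\\
u_0(S)=\one[S\cap(K\cup\{c\})\ne\emptyset]+|S\cap K|/k .
\end{gather*}
Trading around the cycle $0,c_1,\dots,c_{k+1}$ is feasible and has welfare $k+2>n/2$.

Useless datasets do not affect Shapley values, so we may assume the hub receives only sets $S\subseteq K\cup\{c\}$. In such a set, $c$ has share $1/|S|$ and each specialist has share $1/|S|+1/k$, if present. In a feasible solution, a specialist's utility equals her expected share. Any lottery for the hub over subsets of $K$ extends to a feasible solution on $K\cup\{0\}$: give each specialist the hub's data with probability half her expected share.

Consider a core-stable solution. Suppose that with positive probability the hub gets a set containing $c$ but not all of $K$. Change the hub's lottery as follows. Keep the sets that omit $c$, and replace $\{c\}$ by $K$. Replace any other $S\ni c$ by $K$ with probability $\beta=1/(k+2)$, and by $S\setminus\{c\}$ otherwise.

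Each replacement strictly raises the expected share of every specialist. One outside $S$ goes from zero to a positive share. One inside $S$ gains because $\frac{1-\beta}{|S|-1}>\frac1{|S|}$. The hub never loses, and gains strictly when $K\not\subseteq S$. So $K\cup\{0\}$ blocks, a contradiction.

Hence the hub gets $c$ only together with all of $K$, and $\cred_c\le1/(k+1)$. By balance, each of the $k+1$ chain agents has utility $\cred_c$. The hub has utility at most $2$, and so do the specialists in total. The welfare is therefore at most $5$.
\end{proof}

\subsection{Closing the Gap with Prices: Proof of Theorem~\ref{thm:prices}}
\label{sec:prices}

We now let the market decide the order in which marginal contributions are measured. Give each dataset $j$ a price $p_j$. A list of distinct agents other than $i$ is \emph{demanded} by $i$ if it is sorted by non-decreasing price, includes every $j\ne i$ with $p_j<p_i+1$, and excludes every $j$ with $p_j>p_i+1$. When $i$ receives a list, each member is credited with her marginal contribution to $u_i$ over the members before her.

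\begin{define}
A \emph{price equilibrium} consists of prices $p$ and, for each agent, a lottery over her demanded lists, such that every agent's expected utility equals her expected credit.
\end{define}

\begin{proof}[Proof of Theorem~\ref{thm:prices}]
Let $\mathcal P_i=\{f_i\ge0:\sum_{j\in A}f_{ij}\le u_i(A)\text{ for all }A\subseteq X\setminus\{i\}\}$ be the polymatroid of $u_i$. Consider the linear program
\[
\max\sum_{i,j}f_{ij}\qquad\text{subject to}\qquad f_i\in\mathcal P_i\quad\text{and}\quad\sum_jf_{ij}=\sum_jf_{ji}\quad\text{for all }i.
\]
By \eqref{eq:poly}, its value is at least the optimal welfare under any cross-monotonic rule. Attach multipliers $p_i$ to the equalities. The Lagrangian is $\sum_{i,j}(1+p_i-p_j)f_{ij}$. By duality, a feasible $f$ is optimal if and only if, for some $p$, each $f_i$ maximizes $\sum_j(1+p_i-p_j)f_{ij}$ over $\mathcal P_i$.

By Edmonds' theorem~\cite{Edm}, a linear function is maximized over $\mathcal P_i$ by listing the elements of positive weight in non-increasing order of weight and taking marginal contributions. Elements of weight zero may be appended. So the credit vector of every demanded list is a maximizer. Conversely, each vertex of the optimal face is the unique maximizer for some arbitrarily small perturbation of the weights. It is therefore the credit vector of a demanded list.

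Thus the expected credit vectors of price equilibria are exactly the optimal solutions of the program. This proves existence and the welfare bound. Every equilibrium is ordered by non-increasing price, since $i$ always receives each $j$ with $p_j\le p_i$.

Finally, the greedy rule optimizes over $\mathcal P_i$, and with tie-breaking over its optimal face. The ellipsoid method~\cite{GLS} therefore finds $f$, $p$, and a decomposition of each $f_i$ into demanded lists in polynomial time.
\end{proof}

\section{Conclusion}

With lotteries, a balanced and core-stable data exchange can be found by solving at most $n$ Markov chains, whether datasets are substitutes, complements, or a mixture of the two.

Several questions remain. Our impossibility result for strategyproofness uses complementary data, and we do not know whether an exactly strategyproof core-stable mechanism exists for submodular utilities. The output of \ttp{} need not be Pareto optimal, and it would be useful to know when a Pareto-optimal point of the core can be found efficiently under a fixed sharing rule. Finally, Lemma~\ref{lem:rates} needs non-negative shares. If data can harm a model, Shapley shares may be negative, and our method does not settle the complexity of the core in that case.

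\end{document}
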